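\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{An explicit potential with discontinuous Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gan and Kr\"uger that a
limit-periodic Schr\"odinger operator can have $[-4,4]$ in its spectrum
and zero Lyapunov exponent at generic energies in this interval.
The potential is given by a formula, and the proof consists of two
elementary estimates. The same construction shows that a positive measure
set of discontinuities occurs for a dense set of limit-periodic potentials.
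\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to write down an ergodic Schr\"odinger
operator whose Lyapunov exponent $L(E)$ can be seen to be discontinuous
by a short computation. The background is the inequality
\begin{equation}\label{eq:DS}
 |\mathcal{Z}| \leq 4, \qquad \mathcal{Z} = \{E \in \R:\ L(E) = 0\},
\end{equation}
proved by Deift and Simon \cite{ds} for all ergodic Schr\"odinger operators
on $\ell^2(\Z)$. Kotani theory identifies the absolutely continuous
spectrum with the essential closure of $\mathcal{Z}$, so it matters how far
$\mathcal{Z}$ can be from being closed. Gan and Kr\"uger \cite{gk}
discovered that it can be dense in an interval of length $8$; see also
their later paper with Damanik \cite{dgk}.

We fix the notation. An invertible ergodic map $T$ of a probability space
$(\Omega,\mu)$ and a bounded measurable $f:\Omega\to\R$ give potentials
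$V_\omega(n) = f(T^n\omega)$ and operators $H_\omega = \Delta + V_\omega$,
where $\Delta u(n) = u(n+1) + u(n-1)$. With
\[
 A_N(E,V) = \begin{pmatrix} E - V(N-1) & -1 \\ 1 & 0 \end{pmatrix} \cdots
 \begin{pmatrix} E - V(0) & -1 \\ 1 & 0 \end{pmatrix},
\]
the Lyapunov exponent is
\begin{equation}\label{eq:L}
 L(E) = \inf_{N \geq 1} \frac{1}{N}
 \int_\Omega \log\|A_N(E,V_\omega)\| \, d\mu(\omega) \geq 0.
\end{equation}
By subadditivity, the infimum is also the limit as $N\to\infty$.
We will prove

\begin{theorem}[Gan--Kr\"uger]\label{thm:main}
 One can choose $(\Omega,\mu,T,f)$ so that $L$ vanishes on a dense
 $G_\delta$ subset of $[-4,4]$ and, for every $\omega\in\Omega$, the
 potential $V_\omega$ is limit-periodic and
 $[-4,4] \subseteq \sigma(H_\omega)$.
\end{theorem}

As observed in \cite{gk}, this has the following consequence.

\begin{corollary}
 The discontinuities of this $L$ form a set of Lebesgue measure at least $4$.
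\end{corollary}

\begin{proof}
 Every point of $[-4,4]\setminus\mathcal{Z}$ is a limit of zeros of $L$,
 and hence a discontinuity. Now use \eqref{eq:DS}.
\end{proof}

Our example is a sum of linear ramps. Put $p_k = 3^{7^k}$ and
$V = \sum_{k\geq0} W^k$, where $W^k$ has period $p_{k+1}$ and
\begin{equation}\label{eq:example}
 W^k(n) = \begin{cases}
  n/p_k^4, & |n| \leq 2^{1-k} p_k^4; \\
  0, & 2^{1-k} p_k^4 < |n| < p_{k+1}/2.
 \end{cases}
\end{equation}
The ramps are nearly flat, and this makes the spectra of the partial sums
increasingly dense in $[-4,4]$. They are also rare, and this makes $L$
small on those spectra. Hence $L$ vanishes at every energy lying in
infinitely many of them.

\bigskip

Let us compare this with the proof in \cite{gk}. From there we take the
plan of creating spectrum by shifting a periodic potential on long and rare
blocks, the truncated Bloch solution that detects the new spectrum, and the
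use of Baire's theorem. The simplification comes from two changes.

First, Gan and Kr\"uger follow a single orbit. They freeze the potential on
growing segments, and use Dini's theorem to choose each period so that the
transfer matrix bounds on all earlier spectra survive. To return to $L$,
they invoke a theorem of Kr\"uger that the growth rate along a fixed orbit
of a uniquely ergodic system equals $L(E)$ for almost every $E$.
We instead bound the average in \eqref{eq:L} for the limiting potential
at the one length $N = p_k^2$. A union bound disposes of all later ramps at
once, and none of the steps just listed is needed.

Second, \cite{gk} carries nested families of spectral intervals through the
induction. Here only the distance from an energy to the spectrum is
tracked, and since a ramp runs through all small shifts, one trial function
reduces it.

\bigskip

A different route, due to Avila, is sketched in the introduction of
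\cite{gk}. It rests on the perturbation theory of Bochi and Viana \cite{bv},
whereas our proof of Theorem~\ref{thm:main} needs only the description of
periodic spectra recalled in the next section.

Several other works are close to ours. That slowly varying perturbations
close gaps is well known, see for example Rabinovich and Roch \cite{rr}.
Avila and Damanik \cite{ad2} fill gaps by making each spectrum nearly dense
in a neighborhood of the preceding one, as we do in
Subsection~\ref{sub:i}; in their examples $L$ is smooth and positive.
Subsection~\ref{sub:ii} is a quantitative form of the standard upper
semicontinuity of $L$ under bounded perturbations that are small in $L^1$,
which is used for instance in \cite{ad1}. Limit-periodic operators with an
interval in the spectrum go back to P\"oschel \cite{p}, and discontinuous
Lyapunov exponents in the continuum to Johnson \cite{j}. Quasi-periodic
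examples of discontinuity in the energy were recently given by Xu and
Zhang \cite{xz}.

\section{Limit-periodic potentials and a further result}

We use two facts from Floquet theory, see \cite[Section~2]{df} or
\cite[Chapter~7]{t}. Let $U:\Z\to\R$ be $p$ periodic.
\begin{enumerate}
 \item[(a)] $\sigma(\Delta+U)$ consists of finitely many compact intervals
  of positive length.
 \item[(b)] $E \in \sigma(\Delta+U)$ if and only if both eigenvalues of
  $A_p(E,U)$ have modulus one.
\end{enumerate}
By (b), the Lyapunov exponent of $U$ is positive off the spectrum. For $E$
in the spectrum, an eigenvector of $A_p(E,U)$ generates a {\em Bloch
solution}: a nonzero $\psi$ with $(\Delta+U)\psi = E\psi$ such that
$|\psi|$ is $p$ periodic.

A potential is {\em limit-periodic} if it is a uniform limit of periodic
ones. For us the periods will be powers of one integer $q \geq 2$, and we
take for $\Omega$ the group of $q$-adic integers,
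\begin{equation}\label{eq:odometer}
 \Omega = \varprojlim \Z/q^j\Z, \qquad T\omega = \omega+1.
\end{equation}
This system is uniquely ergodic, and its invariant measure $\mu$ gives mass
$q^{-j}$ to each residue class modulo $q^j$. A $q^j$ periodic potential $U$
is a function of the residue modulo $q^j$, so we may view it as a continuous
function on $\Omega$. For every $\omega$, the sequence
$U_\omega(n) = U(\omega+n)$ is then a translate of $U$.

A uniform limit $V$ of such potentials likewise extends to a continuous
$f:\Omega\to\R$, and every $V_\omega$ is limit-periodic. By unique
ergodicity, the integral in \eqref{eq:L} is the mean over the translates of
$V$. So $L$ depends only on $V$.

Starting our construction from an arbitrary periodic potential gives

\begin{theorem}\label{thm:dense}
 The potentials whose Lyapunov exponent is discontinuous on a set of
 positive Lebesgue measure are $\ell^\infty$-dense among the limit-periodic
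 potentials.
\end{theorem}

In \cite{gk}, density of the potentials with at least one discontinuity is
proved by a second construction, modeled on \cite{j}. In the other
direction, Avila \cite{a} showed that $L$ is continuous for generic
$f \in C(\Omega,\R)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $0 < a_0 \leq 2$, and let $V^0$ be periodic with a period
$p_0 \geq 6/a_0$, not necessarily the minimal one. Set
\[
 a_{k+1} = a_k/2, \qquad p_{k+1} = p_k^7.
\]
Then $p_k \geq 3$ and $3/p_k \leq a_{k+1}$ for all $k\geq0$.
Let $W^k$ be the $p_{k+1}$ periodic sequence with
\begin{equation}\label{eq:ramp}
 W^k(n) = n/p_k^4 \quad\text{for } |n| \leq a_k p_k^4
\end{equation}
that vanishes on all other residue classes. This makes sense because
$2a_kp_k^4 < p_{k+1}$. Define
\[
 V^k = V^0 + \sum_{j<k} W^j, \qquad V = \lim_{k\to\infty} V^k, \qquad
 \sigma_k = \sigma(\Delta+V^k).
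\]
Thus $V^k$ is $p_k$ periodic and $\|V - V^k\|_\infty \leq 2a_k$.
Take $(\Omega,\mu,T)$ from \eqref{eq:odometer} with $q = p_0$, and let $f$
be the extension of $V$.

\begin{proposition}\label{prop:main}
 Let $K = \sigma_0 + [-a_0,a_0]$. Then $L$ vanishes on a dense $G_\delta$
 subset of $K$, and $K \subseteq \sigma(H_\omega)$ for every
 $\omega\in\Omega$.
\end{proposition}

Theorem~\ref{thm:main} is the case $V^0 = 0$, $a_0 = 2$, $p_0 = 3$, in which
$\sigma_0 = [-2,2]$, $K = [-4,4]$, and $W^k$ is given by \eqref{eq:example}.
The proposition follows from two estimates, valid for all $k \geq 0$, which
we verify in the subsections below.
\begin{enumerate}
 \item[(i)] $\dist(E,\sigma_k) \leq a_k$ for every $E \in K$.
 \item[(ii)] $L(E) \leq (10\log C)/p_k$ for every $E \in \sigma_k$, where
  $C = 2\|V^0\|_\infty + 11$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
 By (a) and (i), the closure of the open set
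 $G_l = \bigcup_{k\geq l} \inter\sigma_k$ contains $K$. As $K$ is a finite
 union of intervals of positive length, $G_l \cap K$ is dense in $K$.
 By Baire's theorem, $K \cap \bigcap_l G_l$ is a dense $G_\delta$ subset of
 $K$. Each of its points lies in infinitely many $\sigma_k$, and so is a
 zero of $L$ by (ii).

 For every $\omega$, the operator $\Delta + V^k_\omega$ has spectrum
 $\sigma_k$ and differs from $H_\omega$ by at most $2a_k$ in norm.
 So (i) gives $\dist(E,\sigma(H_\omega)) \leq 3a_k \to 0$ for $E \in K$.
\end{proof}

\subsection{Verifying (i)}\label{sub:i}

For $k=0$, this is the definition of $K$. Suppose that $E = E' + t$ with
$E' \in \sigma_k$ and $|t| \leq a_k$, and write $p = p_k$. The point $t$ lies
in a closed subinterval of $[-a_k,a_k]$ of length $1/p$. By \eqref{eq:ramp},
there is therefore a set $\Lambda$ of $p^3$ consecutive integers on which
$|W^k - t| \leq 1/p$.

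Let $\psi$ be a Bloch solution for $V^k$ at energy $E'$ with
$\max|\psi| = 1$, and put $\varphi = \chi_\Lambda\psi$. Since $\Lambda$
contains $p^2$ periods, $\|\varphi\| \geq p$. The sequence
$(\Delta+V^k-E')\varphi$ vanishes except at two sites at each end of
$\Lambda$, where up to sign it equals a value of $\psi$. Hence
\[
 \|(\Delta+V^{k+1}-E)\varphi\|
 \leq \|(\Delta+V^k-E')\varphi\| + \|(W^k-t)\varphi\|
 \leq 2 + \frac{\|\varphi\|}{p} \leq \frac{3}{p}\|\varphi\|.
\]
Thus $\dist(E,\sigma_{k+1}) \leq 3/p \leq a_{k+1}$, and (i) follows by
induction. \qed

\subsection{Verifying (ii)}\label{sub:ii}

Let $E \in \sigma_k$ and $p = p_k$. Since $W^j$ is nonzero on at most
$2a_jp_j^4$ residue classes modulo $p_j^7$, we have
\begin{equation}\label{eq:rare}
 \mu\{\omega:\ f(\omega) \neq V^k(\omega)\}
 \leq \sum_{j\geq k} \frac{2a_j}{p_j^3} \leq \frac{8}{p^3}.
\end{equation}
So for $\omega$ outside a set of measure at most $8/p$, the potentials
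$V_\omega$ and $V^k_\omega$ agree on $[0,p^2-1]$, and then
\[
 A_{p^2}(E,V_\omega) = M^p, \qquad M = A_p(E,V^k_\omega).
\]
By (b), $M$ is unitarily equivalent to a triangular matrix whose diagonal
entries have modulus one. In this form the off-diagonal entry of $M^p$ is a
sum of $p$ terms of modulus at most $\|M\|$, so $\|M^p\| \leq 1 + p\|M\|$.

All our potentials are bounded by $\|V^0\|_\infty + 4$, and
$|E| \leq \|V^0\|_\infty + 6$, so each one-step transfer matrix has norm at
most $C$. Therefore $\|A_{p^2}(E,V_\omega)\|$ is at most
$1 + pC^p \leq C^{2p}$ off the exceptional set, and at most $C^{p^2}$ on it.
Taking $N = p^2$ in \eqref{eq:L}, we find
\[
 L(E) \leq \frac{1}{p^2}\Big(2p\log C + \frac{8}{p}\cdot p^2\log C\Big)
 = \frac{10\log C}{p}.
\]
This is (ii), and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Proof of Theorem~\ref{thm:dense}}

Fix a periodic potential $V^0$ and $0 < a_0 \leq 2$. For each period
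$q \geq 6/a_0$ of $V^0$, carry out the construction of
Section~\ref{sec:main} with $p_0 = q$, and call the resulting Lyapunov
exponent $L_q$. Write $L_{\mathrm{per}}$ for the Lyapunov exponent of $V^0$.
The set $K$ may now have measure less than $4$, so we need a substitute
for \eqref{eq:DS}.

\begin{proposition}\label{prop:mean}
 For every compact interval $I$,
 \[
  \lim_{q\to\infty} \int_I L_q(E)\,dE = \int_I L_{\mathrm{per}}(E)\,dE.
 \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
 Let $b = \max\sigma_0$ and $I = [b,b+a_0] \subseteq K$. Since
 $L_{\mathrm{per}} > 0$ on $(b,b+a_0]$, Proposition~\ref{prop:mean} shows
 that for large $q$ the set $\{E \in I:\ L_q(E) > 0\}$ has positive measure.
 By Proposition~\ref{prop:main}, the zeros of $L_q$ are dense in $I$, so
 this set consists of discontinuities. Finally,
 $\|V - V^0\|_\infty \leq 2a_0$, where $V^0$ is any periodic potential and
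 $a_0$ is as small as we please.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}

The density of states measure $\nu$ of an ergodic family is given by
$\int g\,d\nu = \int \langle\delta_0, g(H_\omega)\delta_0\rangle\,d\mu(\omega)$,
and the Thouless formula \cite[Theorem~5.15]{t} states that
$L(E) = \int\log|t-E|\,d\nu(t)$. By Fubini's theorem,
\[
 \int_I L(E)\,dE = \int g_I\,d\nu, \qquad g_I(t) = \int_I\log|t-E|\,dE.
\]
As $g_I$ is continuous, it suffices to show that the measures $\nu_q$ of our
potentials converge weakly to the measure $\nu_{\mathrm{per}}$ of $V^0$.
All of them are supported in $[-R,R]$ with $R = \|V^0\|_\infty + 6$, so we
need only compare moments.

The number $\langle\delta_0, H_\omega^m\delta_0\rangle$ is bounded by $R^m$
and depends only on the values of $V_\omega$ on $[-m,m]$. By \eqref{eq:rare}
with $k=0$, these agree with the values of $V^0_\omega$ outside a set of
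measure at most $8(2m+1)/q^3$. Hence, for each $m \geq 0$,
\[
 \Big|\int t^m\,d\nu_q - \int t^m\,d\nu_{\mathrm{per}}\Big|
 \leq \frac{16(2m+1)R^m}{q^3},
\]
which tends to zero as $q\to\infty$. \qed

\end{document}
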